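\documentclass[a4paper]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}

\newtheorem*{thma}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\rest{\mathbin\upharpoonright}
\newcommand\gch{\textsf{\textup{GCH}}}

\title{Souslin trees without club guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Rinot's sufficient condition for the existence of a Souslin tree at the successor of a regular cardinal.
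The tree is built directly from the given square sequence, with no use of club guessing, diamonds or proxy principles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\lambda$ be an uncountable cardinal with $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.
In this setting, Gregory \cite{Gre} obtained a $\lambda^+$-Souslin tree from a non-reflecting stationary subset of $E^{\lambda^+}_{<\lambda}$,
and Rinot \cite{Rin17} obtained one from $\square(\lambda^+)$.
Rinot later found a common generalization of the two results, and the aim of this note is to give it a simpler proof.

\begin{thma}[Rinot, \cite{Rin19}]
Let $\lambda$ be an uncountable cardinal with $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.
Assume that some $\square(\lambda^+,\lambda)$-sequence $\langle\mathcal C_\alpha\mid\alpha<\lambda^+\rangle$
satisfies $|\mathcal C_\alpha|<\lambda$ for stationarily many $\alpha\in E^{\lambda^+}_{<\lambda}$.
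Then there is a $\lambda^+$-Souslin tree.
\end{thma}

In particular, for $\lambda$ regular and uncountable, $\gch+\square(\lambda^+,{<}\lambda)$ yields a $\lambda^+$-Souslin tree.

The proof in \cite{Rin19} has three stages.
First, the square sequence is modified to guess clubs, by an iteration of length $\lambda$ and an analysis of three cases.
Second, it is modified again, using $\diamondsuit^*(E^{\lambda^+}_{<\lambda})$ and the Engelking--Kar{\l}owicz theorem,
to witness the principle $\boxtimes^*(\lambda^+)$.
Third, the construction of a Souslin tree from $\boxtimes^*(\lambda^+)+\diamondsuit(\lambda^+)$ is quoted from \cite{BR19b}.

Here the sequence is never modified.
Club guessing places points of a given club $E$ \emph{on} the members of $\mathcal C_\alpha$,
but it turns out to be enough to have points of $E$ \emph{in their gaps}, and every sequence as above already has this feature.
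Indeed, if a closure point of a function $g$ lies between $\eta$ and $\beta$, then $g(\eta)<\beta$.
So only $\lambda$ many values of $g(\eta)$ are possible,
and the Engelking--Kar{\l}owicz theorem, applied to pairs $(\eta,\beta)$, can predict the right one.
This takes the place of both club guessing and diamond.
We then build a single tree whose root has $\lambda$ immediate successors, one for each predicting function,
and show that the cone above one of them is Souslin.

Several ingredients are borrowed.
The device of indexing $\lambda$ many candidates by an Engelking--Kar{\l}owicz family and diagonalizing against all of them is taken from \cite{Rin19}; see also \cite{Rin14}.
Lemma~\ref{gaps} is essentially the third of the three cases mentioned above.
Building branches along coherent clubs goes back to Jensen \cite{Jen},
and we do it in the manner of Brodsky and Rinot \cite{BR17},
who have also used consecutive points of clubs to dispense with diamond \cite[\S5]{BR21}.
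What is new is Lemma~\ref{predict}, which applies to the unmodified sequence, and the direct passage from it to the tree.
All of the ingredients are proved below.

\subsection*{Notation and conventions}
From now on, $\lambda$ is a regular uncountable cardinal and $\kappa:=\lambda^+$.
The sets of ordinals below $\kappa$ of cofinality $\lambda$ and of cofinality less than $\lambda$ are denoted by $E^\kappa_\lambda$ and $E^\kappa_{<\lambda}$.
We identify $[\kappa]^2$ with the set of pairs $(\eta,\beta)$ such that $\eta<\beta<\kappa$.
For a set of ordinals $C$, $\acc(C)$ consists of the nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$, and $\nacc(C)$ consists of the other elements of $C$.
A \emph{gap} of $C$ is a pair $(\eta,\beta)$ of consecutive elements $\eta<\beta$ of $C$.

\section{Square sequences and trees}

\begin{defn}\label{square}
A \emph{$\square(\kappa,{<}\mu)$-sequence} is a sequence $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ with the following properties:
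\begin{enumerate}
\item For $\alpha\in\acc(\kappa)$, $\mathcal C_\alpha$ is a family of clubs in $\alpha$, and $0<|\mathcal C_\alpha|<\mu$;
\item If $\alpha\in\acc(\kappa)$, $C\in\mathcal C_\alpha$ and $\beta\in\acc(C)$, then $C\cap\beta\in\mathcal C_\beta$;
\item No club $D$ in $\kappa$ satisfies $D\cap\beta\in\mathcal C_\beta$ for all $\beta\in\acc(D)$.
\end{enumerate}
As usual, $\square(\kappa,\lambda)$ means $\square(\kappa,{<}\lambda^+)$, and $\square(\kappa)$ means $\square(\kappa,{<}2)$.
\end{defn}

A \emph{$\kappa$-Souslin tree} is a tree of height $\kappa$ having no chains and no antichains of size $\kappa$.
We need two classical facts, both of which are also used in \cite{Rin19}. Their standard proofs are included.

\begin{fact}[Kurepa; see {\cite[Proposition~7.9]{Kan}}]\label{kurepa}
A tree of height $\kappa$ whose levels have size less than $\lambda$ has a chain meeting every level.
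\end{fact}
\begin{proof}
For each $\delta\in E^\kappa_\lambda$, pick a node $u_\delta$ on level $\delta$.
That level has fewer than $\cf(\delta)$ nodes, so there is $w_\delta<u_\delta$
such that all nodes of level $\delta$ above $w_\delta$ have the same predecessors.
By Fodor's lemma and the pigeonhole principle, $w_\delta$ is the same node for $\kappa$ many $\delta$.
If $\delta<\delta'$ are two of these, then every predecessor of $u_\delta$ is a predecessor of $u_{\delta'}$.
So the predecessors of these $u_\delta$ form the required chain.
\end{proof}

\begin{fact}[Engelking--Kar{\l}owicz, \cite{EK}]\label{ek}
If $\lambda^{<\lambda}=\lambda$ and $|X|\le2^\lambda$, then there are $\lambda$ many functions from $X$ to $\lambda$
such that every partial function from $X$ to $\lambda$ of size less than $\lambda$ is extended by one of them.
\end{fact}
\begin{proof}
We may assume that $X\s\mathcal P(\lambda)$.
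There are $\lambda$ many pairs $(a,p)$ in which $a\in[\lambda]^{<\lambda}$ and $p$ is a partial function from $[\lambda]^{<\lambda}$ to $\lambda$ of size less than $\lambda$.
For each of them, let $\varphi_{a,p}(x):=p(x\cap a)$ if this is defined, and $\varphi_{a,p}(x):=0$ otherwise.
Given $Y\in[X]^{<\lambda}$ and $\varphi:Y\to\lambda$, choose $a\in[\lambda]^{<\lambda}$ such that $x\mapsto x\cap a$ is injective on $Y$,
and put $p(x\cap a):=\varphi(x)$ for $x\in Y$. Then $\varphi\s\varphi_{a,p}$.
\end{proof}

\section{Proof of the Main Theorem}

Throughout this section, $\lambda$ and $\langle\mathcal C_\alpha\mid\alpha<\kappa\rangle$ are as in the Main Theorem.

\begin{lemma}\label{gaps}
For every club $E\s\kappa$, there is $\alpha\in\acc(\kappa)$ with $\cf(\alpha)<\lambda$ and $|\mathcal C_\alpha|<\lambda$
such that $(E\cap\alpha)\setminus C$ is cofinal in $\alpha$ for every $C\in\mathcal C_\alpha$.
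\end{lemma}
\begin{proof}
Otherwise, for each of the stationarily many $\delta\in\acc(E)\cap E^\kappa_{<\lambda}$ with $|\mathcal C_\delta|<\lambda$,
some $C_\delta\in\mathcal C_\delta$ contains $E\cap[\epsilon_\delta,\delta)$ for some $\epsilon_\delta<\delta$.
By Fodor's lemma, $\epsilon_\delta$ is constant on a stationary set $S$ of such $\delta$.
If $\alpha<\delta$ are both in $S$, then $\alpha\in\acc(E)$ and $\epsilon_\delta=\epsilon_\alpha<\alpha$,
so $\alpha\in\acc(C_\delta)$ and hence $C_\delta\cap\alpha\in\mathcal C_\alpha$.
It follows that the sets
\[U_\alpha:=\{C_\delta\cap\alpha\mid\delta\in S,\ \delta\ge\alpha\}\s\mathcal C_\alpha\qquad(\alpha\in S)\]
are the levels of a tree of height $\kappa$, ordered by end-extension. Each has size less than $\lambda$.
By Fact~\ref{kurepa}, some chain meets all of them.
Its union $D$ satisfies $D\cap\alpha\in\mathcal C_\alpha$ for all $\alpha\in S$.
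So $D$ is a club in $\kappa$, and Definition~\ref{square}(2) gives $D\cap\beta\in\mathcal C_\beta$ for all $\beta\in\acc(D)$.
This contradicts Definition~\ref{square}(3).
\end{proof}

\begin{remark}
Lemma~\ref{gaps} is a form of the \emph{amenability} of square sequences; see \cite[Lemma~1.23]{BR19a} and the references given there.
\end{remark}

\begin{lemma}\label{predict}
There are functions $f_i:[\kappa]^2\to\kappa$, for $i<\lambda$, with the following property.
For every $g:\kappa\to\kappa$, there are $i<\lambda$ and $\alpha\in\acc(\kappa)$ such that
every $C\in\mathcal C_\alpha$ has gaps $(\eta,\beta)$, with $\eta$ arbitrarily large below $\alpha$, for which
\[f_i(\eta,\beta)=g(\eta)<\beta.\]
\end{lemma}
\begin{proof}
Let $\langle\varphi_i\mid i<\lambda\rangle$ be given by Fact~\ref{ek} for $X=[\kappa]^2$.
Fix a surjection $e_\beta:\lambda\to\beta$ for each nonzero $\beta<\kappa$, and put $f_i(\eta,\beta):=e_\beta(\varphi_i(\eta,\beta))$.

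Given $g$, let $\alpha$ be provided by Lemma~\ref{gaps} for the club $E:=\{\gamma<\kappa\mid g[\gamma]\s\gamma\}$.
For each $C\in\mathcal C_\alpha$, choose a cofinal subset of $(E\cap\alpha)\setminus C$ of size $\cf(\alpha)$, lying above $\min(C)$.
As $C$ is a club in $\alpha$, each chosen $\gamma$ satisfies $\eta<\gamma<\beta$ for a unique gap $(\eta,\beta)$ of $C$,
and $\eta$ tends to $\alpha$ as $\gamma$ does. Moreover, $g(\eta)<\gamma<\beta$.

Let $G$ be the set of all gaps obtained in this way, over all $C\in\mathcal C_\alpha$.
Then $|G|\le|\mathcal C_\alpha|\cdot\cf(\alpha)<\lambda$.
So there is $i<\lambda$ such that $\varphi_i(\eta,\beta)$ is an $e_\beta$-preimage of $g(\eta)$ for every $(\eta,\beta)\in G$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $\langle f_i\mid i<\lambda\rangle$ as in Lemma~\ref{predict}.
Since $2^\lambda=\kappa$, we may list the subsets of ${}^{<\kappa}\lambda$ of size at most $\lambda$ as $\langle B_\xi\mid\xi<\kappa\rangle$,
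with each set appearing cofinally often.

By recursion on $\alpha<\kappa$, we define sets $T_\alpha\s{}^\alpha\lambda$ such that
\begin{equation}\tag*{$(*)_\alpha$}
|T_\alpha|\le\lambda,\quad\text{and}\quad T_\eta=\{t\rest\eta\mid t\in T_\alpha\}\text{ for all }\eta<\alpha.
\end{equation}
Once $T_\beta$ is defined and satisfies $(*)_\beta$, we fix, for every nonzero $\eta<\beta$ and every $x\in T_\eta$,
an extension $x^\beta\in T_\beta$ of $x$, subject to one rule:
\begin{equation}\tag{R}\label{rule}
\text{if possible, $x^\beta$ extends an element of $B_{f_i(\eta,\beta)}$, where $i:=x(0)$.}
\end{equation}
The levels are defined as follows.

$\br$ $T_0:=\{\emptyset\}$, and $T_{\alpha+1}:=\{t^\frown\langle j\rangle\mid t\in T_\alpha,\ j<\lambda\}$.

$\br$ Let $\alpha\in\acc(\kappa)$. For $C\in\mathcal C_\alpha$ and a nonzero $\epsilon\in C$, say that $t:\alpha\to\lambda$ \emph{follows $C$ from $\epsilon$}
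if $t\rest\eta\in T_\eta$ for all $\eta<\alpha$, and
\[t\rest\beta=(t\rest\eta)^\beta\quad\text{for every gap $(\eta,\beta)$ of $C$ with $\eta\ge\epsilon$.}\]
Let $T_\alpha$ be the set of all $t$ that follow some $C\in\mathcal C_\alpha$ from some nonzero $\epsilon\in C$.

\begin{claim}
If $(*)_\eta$ holds for all $\eta<\alpha$, then $(*)_\alpha$ holds.
\end{claim}
\begin{proof}
Only the case $\alpha\in\acc(\kappa)$ needs an argument.
By induction along $C$, a function $t$ that follows $C$ from $\epsilon$ is determined by $C$ and $t\rest\epsilon$.
There are at most $\lambda$ possibilities for each, so $|T_\alpha|\le\lambda$.

It remains to extend a given $x\in\bigcup_{\eta<\alpha}T_\eta$ to an element of $T_\alpha$.
Pick $C\in\mathcal C_\alpha$, a point $\epsilon\in C$ above the length of $x$, and $t_\epsilon\in T_\epsilon$ extending $x$.
Continue to an increasing sequence of nodes $t_\beta\in T_\beta$, for $\beta\in(C\setminus\epsilon)\cup\{\alpha\}$,
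by letting $t_\beta:=(t_\eta)^\beta$ at each gap $(\eta,\beta)$ and taking unions at limit points.
At a limit point $\beta\le\alpha$, we have $C\cap\beta\in\mathcal C_\beta$, and the union $t_\beta$ follows $C\cap\beta$ from $\epsilon$.
So $t_\beta$ does belong to $T_\beta$. The last node $t_\alpha$ is as required.
\end{proof}

Thus the recursion goes through. Put $T:=\bigcup_{\alpha<\kappa}T_\alpha$.
For each $i<\lambda$, the cone $T^i:=\{t\in T\mid\langle i\rangle\s t\}$, ordered by extension, is a tree of height $\kappa$.

\begin{claim}
For some $i<\lambda$, $T^i$ has no antichain of size $\kappa$.
\end{claim}
\begin{proof}
Otherwise, fix a maximal antichain $A_i$ of $T^i$ of size $\kappa$ for each $i<\lambda$, and put $A:=\bigcup_{i<\lambda}A_i$.
Every node of $T$ is comparable with an element of $A$.
So for each $\eta<\kappa$, since $|T_\eta|\le\lambda$, we can choose $g(\eta)<\kappa$ such that:
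\begin{itemize}
\item $B_{g(\eta)}\s A$, and every node of $T_\eta$ is comparable with an element of $B_{g(\eta)}$;
\item all elements of $B_{g(\eta)}$ have length less than $g(\eta)$.
\end{itemize}
The second item can be arranged because each set is listed cofinally often.
Let $i$ and $\alpha$ be given by Lemma~\ref{predict} for $g$.

Consider any $t\in T^i\cap T_\alpha$. It follows some $C\in\mathcal C_\alpha$ from some $\epsilon>0$.
Pick a gap $(\eta,\beta)$ of $C$ with $\eta\ge\epsilon$ and $f_i(\eta,\beta)=g(\eta)<\beta$.
The node $x:=t\rest\eta$ is comparable with some $a\in B_{g(\eta)}$.
Both $x$ and $a$ are nodes of $T$ of length less than $\beta$, so by $(*)_\beta$ they have a common extension in $T_\beta$.
As $x(0)=i$, rule~\eqref{rule} ensures that $t\rest\beta=x^\beta$ extends an element of $B_{g(\eta)}\s A$.
That element begins with $i$, so it belongs to $A_i$.

We have shown that every node of $T^i\cap T_\alpha$ properly extends an element of the antichain $A_i$.
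Hence $A_i\s\bigcup_{\eta<\alpha}T_\eta$, and so $|A_i|\le\lambda$, a contradiction.
\end{proof}

Fix such an $i$. If $T^i$ had a chain of size $\kappa$, with union $b:\kappa\to\lambda$, then
$\{(b\rest\alpha)^\frown\langle b(\alpha)+1\rangle\mid0<\alpha<\kappa\}$ would be an antichain of size $\kappa$ in $T^i$.
Therefore $T^i$ is a $\kappa$-Souslin tree.
\end{proof}

Although it was not needed above, the intermediate conclusion of \cite{Rin19} is also a quick consequence of Lemma~\ref{predict}.
The principle $\boxtimes^*(\kappa)$ of \cite{BR19b} asks for a sequence $\langle\mathcal D_\alpha\mid\alpha<\kappa\rangle$
that satisfies Clauses (1) and (2) of Definition~\ref{square} with $\mu=\kappa$,
and such that for each cofinal $X\s\kappa$, some $\alpha\in\acc(\kappa)$ has $\sup(\nacc(D)\cap X)=\alpha$ for all $D\in\mathcal D_\alpha$.

\begin{prop}[Rinot, \cite{Rin19}]
The hypotheses of the Main Theorem imply $\boxtimes^*(\kappa)$.
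\end{prop}
\begin{proof}
List ${}^\lambda\kappa$ as $\langle h_\xi\mid\xi<\kappa\rangle$, with each function appearing cofinally often.
For $i<\lambda$, $\alpha\in\acc(\kappa)$ and $C\in\mathcal C_\alpha$, form $C^i$ by adding to $C$, for each gap $(\eta,\beta)$ of $C$,
the point $h_{f_i(\eta,\beta)}(i)$, provided that it lies strictly between $\eta$ and $\beta$.
Then $C^i$ is a club in $\alpha$, $\acc(C^i)=\acc(C)$, and $C^i\cap\gamma=(C\cap\gamma)^i$ for all $\gamma\in\acc(C)$.
So, for each $i$, the families $\mathcal D^i_\alpha:=\{C^i\mid C\in\mathcal C_\alpha\}$ satisfy Clauses (1) and (2).

Suppose that, for each $i<\lambda$, the remaining requirement fails for some cofinal $X_i\s\kappa$.
Choose $g:\kappa\to\kappa$ such that $h_{g(\eta)}(i)\in X_i$ and $\eta<h_{g(\eta)}(i)<g(\eta)$ for all $\eta<\kappa$ and $i<\lambda$.
The $i$ and $\alpha$ given by Lemma~\ref{predict} then satisfy $\sup(\nacc(C^i)\cap X_i)=\alpha$ for all $C\in\mathcal C_\alpha$,
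contrary to the choice of $X_i$.
\end{proof}

\end{document}
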